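\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title[Nielsen--Schreier varieties and enveloping algebras]{The Nielsen--Schreier property is equivalent to freeness of universal multiplicative enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Dotsenko and Umirbaev: over a field of zero characteristic, a variety of algebras is Nielsen--Schreier if and only if the universal multiplicative enveloping algebras of its free algebras are free. This gives a necessary and sufficient condition for the Nielsen--Schreier property in terms of a single Gr\"obner basis. In characteristic $p>0$ the equivalence fails, and we show that the additional obstructions are confined to the degrees $p,p^2,\ldots$, each of which can be the first to occur. We also prove that, over any field, the Nielsen--Schreier property of a variety given by finitely many operations and identities is algorithmically undecidable.
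\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is called Nielsen--Schreier if its free algebras have only free subalgebras. The classical examples are due to Kurosh \cite{Ku} (all non-associative algebras), to Shirshov and Witt \cite{Sh53,Wi} (Lie algebras), and to Shirshov \cite{Sh54} (commutative and anticommutative algebras). Umirbaev \cite{Um} proved that, in zero characteristic, a variety is Nielsen--Schreier exactly when each of its free algebras $A$ meets two requirements: the universal multiplicative enveloping algebra $U(A)$ is a free associative algebra, and $U(A)$ is a free $U(H)$-module for every homogeneous subalgebra $H\subset A$. The second requirement involves all subalgebras at once, which makes it difficult to verify.

Dotsenko and Umirbaev \cite{DU} expressed the first requirement through Gr\"obner bases for operads, and proved that it implies the Nielsen--Schreier property in the presence of a further combinatorial condition. They conjectured \cite[Conjecture~4.8]{DU} that the first requirement suffices on its own. Recently, Dotsenko and Zhakhayev \cite{DZ} showed that the further condition is not necessary. They established the Nielsen--Schreier property for the identity $x(x^2)^2=(x^2)^2x$, and for an infinite family of similar identities, by checking freeness of the relevant modules by hand.

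In this paper we prove the conjecture in full (Theorem~\ref{th:main}). As in \cite{Sh53,DU,DZ}, we begin by reducing the question to the subalgebra $H$ of a free algebra spanned by all monomials except one generator $y$. The new idea is to sort the relations of $H$ by their degree in $y$. Freeness of the enveloping algebra means precisely that there are no relations of degree one. A relation of higher degree can be linearized into a relation of the subalgebra that omits two generators. That subalgebra is obtained by omitting the two generators one after the other, and this makes an induction on the degree possible.

The argument is elementary, and most of it works over any field. It gives a criterion in positive characteristic (Theorem~\ref{th:p}), where the statement of the conjecture turns out to be false. We also use our description of relations to show that no algorithm recognizes Nielsen--Schreier varieties (Theorem~\ref{th:undec}).

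\subsection*{Conventions}

The ground field $\kk$ is arbitrary unless stated otherwise. Algebras carry a set $\Omega$ of multilinear operations; as in \cite{DU}, all of them have arity at least two. A variety $\M$ is always assumed to contain a nonzero algebra and to be \emph{homogeneous}, meaning that multihomogeneous components of its identities are identities. The latter is automatic if $\kk$ is infinite. In particular, identities have no terms of degree one. We write $F(X)$ for the free $\M$-algebra on a set $X$, and $A^2$ for the span of the values of all operations in an algebra $A$. Gradings by \emph{degree} are always by positive integers.

Recall that the universal multiplicative enveloping algebra $U(F(X))$ is the component of $F(X\sqcup\{y\})$ of degree one in $y$. The product $u\cdot v$ is the result of substituting $v$ for $y$ in $u$, and the unit is $y$. Operads and their Gr\"obner bases \cite{BD} are needed only for condition (3) of Theorem~\ref{th:main} and for Corollary~\ref{cor:family}.

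\section{The Nielsen--Schreier property in zero characteristic}

The goal of this section is the following theorem.

\begin{theorem}\label{th:main}
For a variety $\M$ over a field of zero characteristic, the following conditions are equivalent:
\begin{enumerate}
\item $\M$ is Nielsen--Schreier;
\item for every free $\M$-algebra $A$ (equivalently, for every finitely generated one), $U(A)$ is a free associative algebra.
\end{enumerate}
If there are finitely many operations of each arity, they are also equivalent to:
\begin{enumerate}
\item[(3)] in the reduced Gr\"obner basis of the shuffle operad of $\M$ for the reverse graded path-lexicographic ordering, the minimal leaf of every leading term is attached to the root.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is due to Umirbaev \cite{Um}, and the equivalence $(2)\Leftrightarrow(3)$ is \cite[Lemma~4.2]{DU}. What is new is $(2)\Rightarrow(1)$. We proceed in four steps, all of which are valid over any field.

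The first step is to measure the failure of freeness. For an $\M$-algebra $A$, consider the space
\[
\Omega(A)=\bigoplus_{\omega\in\Omega}A^{\otimes \operatorname{arity}(\omega)}
\]
and the map $\mu_A\colon\Omega(A)\to A$ that performs the operations. Given an identity $f(z_1,\ldots,z_m)$ and elements $a_1,\ldots,a_m\in A$, we denote by
\[
f[a_1,\ldots,a_m]\in\Omega(A)
\]
the result of substituting $a_i$ for $z_i$ and performing all operations \emph{except the top level one} in each monomial. Let $K(A)\subset\ker\mu_A$ be the span of all these elements, and put
\[
R(A)=\ker\mu_A/K(A).
\]
This is a functor of $A$. We shall use three simple remarks.
\begin{itemize}
\item To span $K(A)$, it suffices to let $f$ run over a defining system of identities, since an identity applied strictly below the top level contributes zero to $\Omega(A)$.
\item By homogeneity of $\M$, it also suffices to let $f$ run over all multihomogeneous identities and the $a_i$ over a spanning set of $A$. Hence $K(A)$ and $R(A)$ inherit every grading of $A$.
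\item If $A$ is a directed union of subalgebras on which $R$ vanishes, then $R(A)=0$.
\end{itemize}

We call an algebra \emph{weighted} if it is bigraded by a positive degree and a non-negative weight. The following is an elementary counterpart of the homological criterion of freeness in \cite[Sec.~3]{DU}.

\begin{proposition}\label{prop:R}\leavevmode
\begin{enumerate}
\item[(a)] We have $R(F(X))=0$ for every set $X$.
\item[(b)] A homomorphism of weighted algebras that is bijective in weights $\le n$ induces a bijection on $R$ in weights $\le n$.
\item[(c)] Let $A$ be a weighted algebra, and let $Y$ be a set of bihomogeneous elements lifting a basis of $A/A^2$. The homomorphism $\varphi\colon F(Y)\to A$ is bijective in weights $\le n$ if and only if $R(A)$ vanishes in weights $\le n$.
\end{enumerate}
In particular, a graded algebra $A$ is free if and only if $R(A)=0$, and then it is freely generated by any homogeneous lift of a basis of $A/A^2$.
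\end{proposition}

\begin{proof}
(a) Every element of $\Omega(F(X))$ is obtained from a polynomial $f$ in $X$ without linear terms by leaving the top level operations unperformed. If this element lies in the kernel of $\mu$, then $f$ is an identity, so the element lies in $K(F(X))$.

(b) By the second remark above, the components of $\Omega(A)$, $\mu_A$ and $K(A)$ of weight $\le n$ involve only elements of $A$ of weight $\le n$.

(c) The ``only if'' part follows from (a) and (b). For the converse, put $G=F(Y)$. The map $\varphi$ is surjective by induction on the degree, and hence so is $K(G)\to K(A)$. Suppose that $\ker\varphi$ contains a nonzero bihomogeneous element $g$ of weight $\le n$, and choose it of the least possible degree. Since $Y$ is linearly independent modulo $A^2$, we have $g=\mu_G(\xi)$ for some $\xi\in\Omega(G)$ of the same bidegree. The image of $\xi$ in $\Omega(A)$ lies in $\ker\mu_A$, hence in $K(A)$. It is therefore also the image of some $\kappa\in K(G)$ of the same bidegree. All tensor factors occurring in this bidegree have weight $\le n$ and degree less than that of $g$, so $\Omega(G)\to\Omega(A)$ is injective in this bidegree. Thus $\xi=\kappa$ and $g=\mu_G(\kappa)=0$, a contradiction.

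The last assertion follows by giving all elements weight zero.
\end{proof}

Let $H(X)$ be the subalgebra of $F(X\sqcup\{y\})$ spanned by all monomials other than $y$. It is weighted by the degree in $y$. For $n\ge0$, we consider the condition
\begin{equation}\tag{$S_n$}
R(H(X)) \text{ vanishes in weight } n \text{ for every set } X.
\end{equation}
By passing to directed unions, it is enough to check this for finite $X$. Condition $(S_0)$ always holds, because the weight zero part of $H(X)$ is $F(X)$.

The second step is Shirshov's reduction \cite{Sh53}, stated in zero characteristic in \cite[Lemma~4.6]{DU}, combined with the usual passage to leading components (see \cite{Le}). We include a proof, since we need it over an arbitrary field.

\begin{proposition}\label{prop:Shirshov}
The variety $\M$ is Nielsen--Schreier if and only if $(S_n)$ holds for all $n\ge1$.
\end{proposition}

\begin{proof}
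If $\M$ is Nielsen--Schreier, then $H(X)$ is free, so $R(H(X))=0$. Suppose conversely that $R(H(X))=0$ for all $X$.

We claim that if $A$ is a graded algebra with $R(A)=0$, and $B\subset A$ is a graded subspace containing $A^2$, then $R(B)=0$. Choose homogeneous lifts $X\subset B$ and $Y\subset A$ of bases of $B/A^2$ and $A/B$. By Proposition~\ref{prop:R}, $A=F(X\sqcup Y)$, and $B$ is spanned by the monomials that are not elements of $Y$. If $Y$ has one element, then $B=H(X)$ and the claim holds. For finite $Y$ it follows by induction, using a chain of graded subspaces from $A$ to $B$ with one-dimensional quotients. In general, $B$ is the directed union of the algebras $B\cap F(X\sqcup Y_0)$ with $Y_0\subset Y$ finite, and the finite case applies to each of them.

Now let $S$ be a graded subalgebra of a free algebra $F$, and put $A^{(d)}=S+F_{>d}$. We have
\[
A^{(0)}=F,\qquad (A^{(d)})^2\subset A^{(d+1)}\subset A^{(d)},
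\]
so the claim gives $R(A^{(d)})=0$ for all $d$. The inclusion $S\subset A^{(d)}$ is bijective in degrees $\le d$. Applying Proposition~\ref{prop:R}(b) with the degree as the weight, we obtain $R(S)=0$. Hence $S$ is freely generated by homogeneous elements.

Finally, let $S\subset F$ be any subalgebra. The highest degree components of its elements span a graded subalgebra $\widehat S$, which has a set $Y$ of homogeneous free generators. Choose for each of them an element of $S$ having it as the highest component. The resulting homomorphism $F(Y)\to S$ sends each homogeneous element to its value in $\widehat S$ plus terms of lower degree. It is therefore bijective.
\end{proof}

The third step is to interpret the first of our conditions.

\begin{proposition}\label{prop:S1}
The space $R(H(X))$ vanishes in weight one if and only if $U(F(X))$ is a free associative algebra.
\end{proposition}

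\begin{proof}
The algebra $U=U(F(X))$ is graded by the degree in $X$, and $U=\kk\oplus U_+$, where $U_+$ is spanned by the monomials other than $y$. Thus the weight one component of $H=H(X)$ is $U_+$. The right ideal $U_+$ is generated by the elements $\omega(a_1,\ldots,y,\ldots,a_r)$ with $a_i\in F(X)$, so the weight one component of $H^2$ is $U_+\cdot U_+$.

Let $Q$ be a homogeneous lift of a basis of $U_+/(U_+\cdot U_+)$. In Proposition~\ref{prop:R}(c) for $H$, we may take $Y$ to consist of $X$, of $Q$, and of elements of weight at least two. Then $\varphi$ is the identity of $F(X)$ in weight zero. In weight one it is the surjection of left $U$-modules
\[
\varphi_1\colon P\longrightarrow U_+,
\]
where $P$ is the free module with basis $Q$. So we have to show that $\varphi_1$ is injective if and only if $U$ is free.

If $\varphi_1$ is injective, induction on the degree shows that the words in $Q$ form a basis of $U$. Conversely, let $U$ be free. Subtracting scalars from its free generators, we may assume that they lie in $U_+$, and then they form a basis of the left module $U_+$. Hence $\varphi_1$ splits. Its kernel $N$ is a direct summand of $P$, and $N\subset U_+P$ by the choice of $Q$. Therefore $N=U_+N$. Since $N$ is positively graded, $N=0$.
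\end{proof}

The last step is the heart of the proof.

\begin{proposition}\label{prop:lin}
Let $n\ge2$, and suppose that $(S_m)$ holds for all $m<n$. If $\binom na\ne0$ in $\kk$ for some $0<a<n$, then $(S_n)$ holds.
\end{proposition}

\begin{proof}
Fix $X$, and let $H'$ be the subalgebra of $F'=F(X\sqcup\{y,z\})$ spanned by all monomials other than $y$ and $z$. We use the word \emph{bidegree} for the pair of degrees in $y$ and in $z$. Let us first prove that
\begin{equation}\label{eq:two}
R(H') \text{ vanishes in bidegree } (a,b) \text{ whenever } a,b<n.
\end{equation}

Consider the algebra $A=H(X\sqcup\{z\})=\kk z\oplus H'$. Choose a lift $Y$ of a basis of $A/A^2$ that is homogeneous for both the degree and the bidegree. We may assume that $Y=\{z\}\sqcup Y'$ with $Y'\subset H'$. The algebra $G=F(Y)$ inherits these gradings. By the conditions $(S_m)$ with $m<n$ and Proposition~\ref{prop:R}(c), the homomorphism $\varphi\colon G\to A$ is bijective in $y$-degrees less than $n$.

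Let $G'\subset G$ be the span of all monomials in $Y$ other than the generator $z$. We have $G=\kk z\oplus G'$ and $\varphi(G')\subset H'$, so $G'\to H'$ is also bijective in $y$-degrees less than $n$. By Proposition~\ref{prop:R}(b), the components of bidegree $(a,b)$ of $R(H')$ and $R(G')$ are isomorphic.

Now $G'$ is a copy of $H(Y')$, with $z$ playing the role of $y$. Its weight is the number $c$ of occurrences of the generator $z$ in a monomial in $Y$. Each such occurrence contributes one to the $z$-degree, and the generators from $Y'$ contribute non-negative amounts. Hence in bidegree $(a,b)$ only the weights $c\le b<n$ occur. In these weights $R(G')$ vanishes by $(S_c)$. This proves \eqref{eq:two}.

Let $H=H(X)$, and consider the homomorphisms
\[
\Delta\colon F(X\sqcup\{y\})\to F',\qquad \nabla\colon F'\to F(X\sqcup\{y\})
\]
that fix $X$ and satisfy $\Delta(y)=y+z$ and $\nabla(y)=\nabla(z)=y$. Clearly $\Delta(H)\subset H'$ and $\nabla(H')\subset H$. Take $\xi\in\ker\mu_H$ of weight $n$, and let $\xi'$ be the component of bidegree $(a,n-a)$ of $\Delta(\xi)\in\Omega(H')$. Then $\xi'\in\ker\mu_{H'}$, so $\xi'\in K(H')$ by \eqref{eq:two}. A tensor of monomials with $n$ occurrences of $y$ gives rise to exactly $\binom na$ terms of bidegree $(a,n-a)$, and $\nabla$ sends each of them back to the original tensor. Consequently,
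\[
\binom na\,\xi=\nabla(\xi')\in K(H),
\]
and so $\xi\in K(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition~\ref{prop:S1}, both versions of condition (2) are equivalent to $(S_1)$. In zero characteristic, Proposition~\ref{prop:lin} with $a=1$ shows by induction that $(S_1)$ implies $(S_n)$ for all $n$. Thus (1) and (2) are equivalent by Proposition~\ref{prop:Shirshov}. The equivalence of (2) and (3) is \cite[Lemma~4.2]{DU}.
\end{proof}

\section{The Nielsen--Schreier property in positive characteristic}

The same four steps give the following criterion.

\begin{theorem}\label{th:p}
A homogeneous variety over a field of characteristic $p>0$ is Nielsen--Schreier if and only if the universal multiplicative enveloping algebras of its free algebras are free and $(S_q)$ holds for $q=p,p^2,p^3,\ldots$
\end{theorem}

\begin{proof}
If $n\ge2$ is not a power of $p$, write $n=p^sm$ with $m>1$ prime to $p$. Then $\binom{n}{p^s}\equiv m\not\equiv0\pmod p$, so Proposition~\ref{prop:lin} applies to $n$. The result follows by induction from Propositions~\ref{prop:Shirshov} and~\ref{prop:S1}.
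\end{proof}

We now show that no finite part of this list of conditions is sufficient. Let $q>1$ be a power of the characteristic $p$. Consider the variety $\M_q$ of algebras with one totally symmetric operation $\omega$ of arity $q$ satisfying
\[
\omega(\pi(x_1),\ldots,\pi(x_q))=0,\qquad\text{where }\pi(x)=\omega(x,\ldots,x).
\]
For $q=2$, these are the commutative algebras with $x_1^2x_2^2=0$.

\begin{proposition}
The variety $\M_q$ is homogeneous, satisfies $(S_n)$ for all $n<q$, and does not satisfy $(S_q)$. In particular, it is not Nielsen--Schreier, although the universal multiplicative enveloping algebras of its free algebras are free.
\end{proposition}

\begin{proof}
Since $p$ divides $\binom qi$ for $0<i<q$, we have $\pi(\lambda a+b)=\lambda^q\pi(a)+\pi(b)$. So all substitution instances of the displayed identity are linear combinations of its instances on monomials, and $\M_q$ is homogeneous.

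For $A\in\M_q$, we have $\Omega(A)/K(A)=S^q(A)/\Pi(A)$, where $S^q(A)$ is the symmetric power and $\Pi(A)$ is spanned by the products $\pi(a_1)\cdots\pi(a_q)$. Here the $a_i$ may be taken from any spanning set of $A$. Let $F=F(X\sqcup\{y\})$ and $H=H(X)$. As $R(F)=0$, the kernel of $S^q(F)\to F$ is $\Pi(F)$. It is contained in $S^q(H)$, so
\[
R(H)=\Pi(F)/\Pi(H).
\]
If a product $\pi(a_1)\cdots\pi(a_q)$ with monomials $a_i$ has weight less than $q$, then no $a_i$ involves $y$, and the product lies in $\Pi(H)$. This proves $(S_n)$ for $n<q$.

For $X=\{x\}$, the elements $\pi(x)$ and $\pi(y)$ are nonzero, since the displayed identity has degree $q^2>q$. So $\pi(y)\pi(x)^{q-1}$ is a nonzero element of $\Pi(F)$ of weight $q$ and degree $q^2$. In that degree $\Pi(H)$ is spanned by $\pi(x)^q$, which has weight zero. Hence $(S_q)$ fails.
\end{proof}

\section{Undecidability of the Nielsen--Schreier property}

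The Gr\"obner basis in Theorem~\ref{th:main} may be infinite, and it is natural to ask for a test that always terminates. There is no such test.

\begin{theorem}\label{th:undec}
Over any field, there is no algorithm which, given finitely many binary operations and finitely many multilinear identities with integer coefficients, decides whether the variety they define is Nielsen--Schreier.
\end{theorem}

We first reduce to a question about absolutely free algebras. Let $\Omega'$ be a finite set of binary operations, and let $M_i(z_1,\ldots,z_{m_i})$ be finitely many multilinear $\Omega'$-polynomials with $m_i\ge2$. We call them \emph{independent} if the map
\begin{equation}\label{eq:indep}
\sum_i M_i\colon\bigoplus_i T^{\otimes m_i}\longrightarrow T
\end{equation}
is injective for every absolutely free $\Omega'$-algebra $T$. Write $\langle t_1,\ldots,t_m\rangle$ for the right-normed product with respect to one fixed operation of $\Omega'$. We adjoin new binary operations $*$ and $*_{ij}$, $1\le j\le m_i$, and consider the variety $\mathfrak N$ defined by the multilinear identities
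\[
r_i=z_0*M_i(z_1,\ldots,z_{m_i})+\sum_{j=1}^{m_i}z_j*_{ij}\langle z_0,\ldots,z_{j-1},z_{j+1},\ldots,z_{m_i}\rangle=0.
\]

\begin{proposition}\label{prop:indep}
The variety $\mathfrak N$ is Nielsen--Schreier if and only if the polynomials $M_i$ are independent.
\end{proposition}

\begin{proof}
Let $F=F(X\sqcup\{y\})$ and $H=H(X)$. The space $\ker\mu_F=K(F)$ lies in the summands of $\Omega(F)$ indexed by the new operations, so $\mu_F$ is injective on $\Omega'(F)$. By Proposition~\ref{prop:R}, applied to the variety of all $\Omega'$-algebras, $F$ is absolutely free as an $\Omega'$-algebra, on a set containing $X$. In particular, for $m\ge2$ the map $\langle-,\ldots,-\rangle\colon F^{\otimes m}\to H$ is injective.

Every element of $K(F)$ has the form $\kappa=\sum_i r_i[\gamma_i]$ with $\gamma_i\in F^{\otimes(m_i+1)}$; we number the tensor factors from $0$ to $m_i$. The $*_{ij}$-component of $\kappa$ is the image of $\gamma_i$ under an injective map, so $\kappa$ determines all the $\gamma_i$. Moreover, this component lies in $H\otimes H$ if and only if the $j$-th factor of $\gamma_i$ can be taken in $H$. That is the case for all $i$ and $j$ precisely when
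\[
\gamma_i=y\otimes\delta_i+\gamma_i',\qquad \delta_i\in H^{\otimes m_i},\quad\gamma_i'\in H^{\otimes(m_i+1)}.
\]
The $*$-component of $\kappa$ is then congruent to $y\otimes\sum_iM_i(\delta_i)$ modulo $H\otimes H$, and $\kappa\in K(H)$ if and only if all the $\delta_i$ vanish. Therefore
\[
R(H)=\bigl(K(F)\cap\Omega(H)\bigr)/K(H)\cong\ker\Bigl(\sum_iM_i\colon\bigoplus_iH^{\otimes m_i}\to F\Bigr).
\]
If the $M_i$ are independent, this kernel is zero. If they are not, it is nonzero for a suitable $X$, because $H$ contains the absolutely free $\Omega'$-algebra on $X$. It remains to apply Proposition~\ref{prop:Shirshov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:undec}]
By Post's theorem \cite{Po}, no algorithm decides, for a finite list of pairs $(u_i,v_i)$ of nonempty words in two letters $a,b$, whether $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$ for some $n\ge1$ and some $i_1,\ldots,i_n$. From such a list we shall construct polynomials that are independent exactly when there is no solution. The construction uses the standard device of making a computation reversible by recording its history \cite{Be}.

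Let $\Omega'$ consist of binary operations $a,b,c,e,h_a,h_b$ and of operations $g_i,h_i$ for each pair. For $\sigma\in\Omega'$, we write $\sigma(t_1,\ldots,t_m)$ for the right-normed product with respect to $\sigma$. For a word $u=\ell_1\cdots\ell_r$, we put
\[
u(t)=\ell_1(w_1,\ell_2(w_2,\ldots,\ell_r(w_r,t)\ldots)),
\]
where the $w_j$ are auxiliary variables. Each of the symbols $E,E',E''$ stands for the product $e(-,-)$ of its own two variables. Our polynomials are
\begin{align*}
\mathrm{start}_i&= c(g_i(w,z_1),E,E',E''),\\
\mathrm{read}_i&= c(g_i(w_0,\ldots,w_r,z_1),z_2,z_3,z_4)-c(z_1,u_i(z_2),v_i(z_3),h_i(w_0,z_4)),\\
\mathrm{match}_\ell&= c(E,\ell(w,z_2),\ell(w',z_3),z_4)-c(E,z_2,z_3,h_\ell(w,w',z_4)),\\
\mathrm{stop}&= c(E,E',E'',z_4).
\end{align*}
Here $\ell\in\{a,b\}$. In $\mathrm{read}_i$ we have $r=|u_i|+|v_i|$, and the variables $w_1,\ldots,w_r$ are distributed, in order, among the letters of $u_i$ and $v_i$. All these polynomials are multilinear.

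For an absolutely free algebra $T$, consider the directed graph whose vertices are the monomials of $T$ and one extra vertex $o$. It has one edge for each substitution of monomials into one of our polynomials. A start edge goes from $o$ to the resulting monomial, a stop edge goes from the resulting monomial to $o$, and a read or match edge goes from the first term to the second. Up to signs of edges, \eqref{eq:indep} is the boundary map of this graph with the coefficient of $o$ omitted. That coefficient is determined by the others, so \eqref{eq:indep} is injective if and only if the underlying undirected graph has no cycles.

A monomial is an instance of a given multilinear monomial in at most one way. Inspecting the top level operations of the first two arguments of $c$, we see that each monomial has at most one outgoing edge. Inspecting those of the fourth and the first arguments, we see that it has at most one incoming edge. Hence every simple cycle is directed. Read and match edges increase the degree of the fourth argument, so every cycle passes through $o$.

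A simple cycle must therefore consist of a start edge, followed by edges $\mathrm{read}_{i_1},\ldots,\mathrm{read}_{i_n}$ with $n\ge1$, by some match edges, and by a stop edge. After the read edges, the second and third arguments are obtained by applying the words $u_{i_n}\cdots u_{i_1}$ and $v_{i_n}\cdots v_{i_1}$ to monomials with top level operation $e$. Each match edge removes a common first letter of the two words, so a stop edge is reached only if the words are equal. Conversely, if they are equal, we obtain a cycle by starting from a monomial whose first argument is $g_{i_1}(\ldots,g_{i_2}(\ldots,g_{i_n}(\ldots,E)\ldots))$.

By Proposition~\ref{prop:indep}, the variety $\mathfrak N$ built from these polynomials is Nielsen--Schreier if and only if Post's problem for the given list has no solution.
\end{proof}

\section{Conclusion}

Theorem~\ref{th:main} shows that the second requirement in Umirbaev's criterion follows from the first, and that the second hypothesis of \cite[Th.~4.1]{DU} can be removed. As an illustration, we settle a family of identities containing all those treated in \cite{DZ}. For an algebra with one binary operation, put $a\circ b=\frac12(ab+ba)$ and $a\bullet b=\frac12(ab-ba)$.

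\begin{corollary}\label{cor:family}
Over a field of zero characteristic, let
\[
f(x)=x\bullet m(x)+\sum_iu_i(x)\bullet v_i(x)
\]
be a nonzero homogeneous polynomial, where $m$, $u_i$, $v_i$ involve only the operation $\circ$ and have no linear terms. The variety defined by $f(x)=0$ is Nielsen--Schreier if and only if $m\ne0$.
\end{corollary}

\begin{proof}
The full linearization of $f$ is symmetric, so it is the only defining relation of the shuffle operad generated by $\circ$ and $\bullet$. In each of its monomials, $\bullet$ occurs at the root and nowhere else. Hence its leading term has no self-overlaps, and the relation forms a Gr\"obner basis. The reverse graded path-lexicographic ordering favours monomials in which the minimal leaf is closest to the root. So the minimal leaf of the leading term is attached to the root exactly when $m\ne0$, and Theorem~\ref{th:main} applies.
\end{proof}

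The identity $x(x^2)^2=(x^2)^2x$ is the case $f=x\bullet((x\circ x)\circ(x\circ x))$.

Condition $(S_n)$ has a direct meaning in terms of identities. Take an identity of degree $n$ in $y$ in which $y$ is never an argument of a top level operation. Then $(S_n)$ requires that, modulo identities applied below the top level, it be a linear combination of identities evaluated on monomials other than $y$. A condition of this flavour was proposed by Burgin \cite{Bu}, but his criterion is incorrect, as shown in \cite[Sec.~2.2]{DU}. Theorems~\ref{th:main} and~\ref{th:p} may be viewed as a corrected version of it.

Finally, our proof of Theorem~\ref{th:undec} uses an unbounded number of operations. We do not know whether the Nielsen--Schreier property is decidable for finitely based varieties with a single binary operation.

\end{document}
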